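# Exact large deviation theory of percolation on Poisson multiplex networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The large deviations of percolation on interdependent networks have been studied with Belief Propagation. That method gives only the convex envelope of the rate function, and it was formulated for two layers without link overlap. Here we prove a large deviation principle for the largest mutually connected component of Poisson multiplex networks and determine the full, non-convex rate function. The result holds for any number of layers, any average degrees and any probability of damage, and it allows link overlap. For layers of equal average degree without overlap, we solve the resulting variational problem in closed form over a wide range of parameters. In particular we obtain the exact exponent of the probability of total collapse. We also show that the ensemble result determines the lower tail on a single typical network, up to an explicit error that is negligible at large degree.

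## 1. Introduction

Percolation on interdependent multiplex networks describes how failures spread between coupled systems [1,2,3]. Its order parameter is the size of the Mutually Connected Giant Component (MCGC), which emerges discontinuously as the fraction $p$ of undamaged nodes grows. For Poisson duplex networks the mean-field prediction for this size has been proved by Molloy [4] and by Jerrum and Makai [5].

A finite network can nevertheless collapse where mean-field theory predicts that it survives [6]. To quantify this risk, Bianconi [7] extended her single-layer theory [8] to a Belief Propagation algorithm for duplex networks without link overlap. The algorithm computes a free energy in the Bethe approximation, and its Legendre–Fenchel transform is the convex envelope of the rate function. The simulations in [7] show that the rate function is not convex near the transition. A microcanonical theory and the inclusion of link overlap are left there as open extensions.

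For one layer, exact rate functions are known [9,10,11,12,13]. Their derivations use the fact that no link joins two different components. This fails for mutually connected components, which can be joined by many links in every layer and be separated only by a long cascade. We know of no previous exact rate function for two or more layers.

Here we obtain this rate function for Poisson multiplex networks. The proof represents each layer by a queue. For a single graph the correspondence between components and busy periods is known [11,14,15], and we show that it persists through the entire cascade. Theorems 1 and 2 average over both the network and the damage. Theorem 3 relates them to the setting of [7], where the network is fixed.

In Sec. 2 we define the model and in Sec. 3 we state the rate function. Sec. 4 proves the general formula and Sec. 5 proves the closed form. Sec. 6 treats collapse and single networks, and Sec. 7 concludes.

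## 2. Mean-field theory of percolation in Poisson multiplex networks

### 2.1 The ensemble and its mutually connected components

Write $g(y)=1-e^{-y}$, with $g(\infty)=1$. Let $G^0,G^1,\dots,G^M$ be independent random graphs on $N$ nodes. In $G^\alpha$ each pair is linked independently with probability $g(z_\alpha/N)\simeq z_\alpha/N$, where $z_0\ge0$ and $z_1,\dots,z_M>0$.

Layer $\alpha\in\{1,\dots,M\}$ is $G^0\cup G^\alpha$, so $z_0$ is the average overlap degree. For $M=2$ this is the general Poisson duplex ensemble with link overlap. Each node is damaged independently with probability $1-p$, where $0<p\le1$.

A set of undamaged nodes is *mutually connected* if it induces a connected graph in every layer. The maximal such sets are the *mutual components*, and they partition the undamaged nodes. They are found by the cascade that splits each current set into its components in layer $1,2,\dots,M,1,\dots$ until nothing changes. We denote by $\mathcal R$ the size of the largest mutual component.

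### 2.2 Typical behaviour

We call *symmetric* the case $M\ge2$, $z_0=0$, $z_1=\dots=z_M=z$. In this case put
$$F(y)=g(y)^M,\qquad \Phi(x)=pF(zx).$$
The mean-field value $\hat x$ of $\mathcal R/N$ is the largest solution of $x=\Phi(x)$.

The function $F$ is convex below $\ln M$ and concave above it. The ratio $F(y)/y$ increases to a maximum $\kappa$ and then decreases. The maximum is attained at the positive root $a_c>\ln M$ of
$$e^{a_c}=1+Ma_c .$$
The threshold and the jump at the threshold are therefore
$$p_c=\frac1{\kappa z},\qquad x_c=\frac{a_c}{z}.$$
For $M=2$ we have $a_c=1.2564\ldots$ and $1/\kappa=2.4554\ldots$.

## 3. Large deviation theory of percolation

### 3.1 The rate function

A *box* is a set $B=\prod_{\alpha=1}^M[u_\alpha,u_\alpha+c_\alpha)$ with corner $\mathbf u$ and sides $c_\alpha\in(0,\infty]$. Put $\mathbf z=(z_1,\dots,z_M)$ and
$$P_k(B)=e^{-k\,\mathbf z\cdot\mathbf u}\prod_{\alpha=1}^M g(kz_\alpha c_\alpha).$$

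A *dissection* $T$ is a finite binary tree of boxes with root $[0,\infty)^M$. Each internal box is cut into a lower and an upper half by a plane orthogonal to a coordinate axis. Each leaf $B$ carries a mass $m_B\ge0$, and the *damaged mass* $m_0=1-\sum_Bm_B$ must be non-negative. The mass of an internal box is the sum of the masses of its leaves.

A dissection is *admissible* if the mass of every box is at most its shortest side. A leaf is a *full cube* if all its sides equal its mass.

Without link overlap, the cost of a dissection is the relative entropy
$$J(T)=m_0\ln\frac{m_0}{1-p}+\sum_Bm_B\ln\frac{m_B}{pP_1(B)},\tag{1}$$
where the sum runs over leaves and $0\ln 0=0$. In general the cost is
$$J(T)=m_0\ln\frac{m_0}{1-p}+\sum_B\Big[m_B\ln\frac{m_B}{p}+m_B\,\mathbf z\cdot\mathbf u_B-\Lambda(m_B,\mathbf c_B)\Big]+z_0\sum_{\{B,B'\}}m_Bm_{B'} ,\tag{2}$$
where the last sum runs over unordered pairs of distinct leaves. For $z_0=0$ we set $\Lambda(m,\mathbf c)=m\sum_\alpha\ln g(z_\alpha c_\alpha)$, which gives Eq. (1). For $z_0>0$ the function $\Lambda$ is given in Appendix A. In both cases it is non-decreasing in each $c_\alpha$.

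Let $\mathcal T(x,\epsilon)$ be the set of admissible dissections in which all leaves have mass at most $x+\epsilon$ and, if $x>0$, one *marked* leaf is a full cube of mass at least $x-\epsilon$.

**Theorem 1.** *For all values of $M$, $z_0,\dots,z_M$ and $p$, the fraction $\mathcal R/N$ satisfies a large deviation principle on $[0,1]$ with speed $N$ and rate function*
$$I(x)=\lim_{\epsilon\downarrow0}\ \inf_{T\in\mathcal T(x,\epsilon)}J(T).\tag{3}$$

### 3.2 Closed form in the symmetric case

Let $\Gamma_x$ be the least concave function on $[x,1]$ with $\Gamma_x\ge\Phi$ and $\Gamma_x(1)=1$. Define the continuous function
$$S(x)=x\ln\frac{x}{\Phi(x)}-\int_x^1\ln\Gamma_x'(y)\,dy .\tag{4}$$
Let $d_M\in(0,1)$ solve $M(1-d)=e^{-d}$, and put
$$H(x)=\Phi(x)+(1-x)\Phi'(x),\qquad \eta(y)=-(M-1)\ln g(y),$$
$$C(\tau)=\frac{\tau^2}2+\tau\ln\frac{F(\tau)}{M\tau}+\eta(\tau)+d_M^2 .$$

**Theorem 2.** *In the symmetric case $I(x)\le S(x)$ for all $x$. Equality holds in each of the following cases:*

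- *(a) $x\le x_c$;*
- *(b) $x\ge x_c$ and $H(x)\le1$;*
- *(c) $x\ge x_c$ and $C(zx)<0$.*

*In particular $I=S$ on all of $[0,1]$ if $p\le p_c$, or if $M=2$ and $p(z+18.1)\le22.8$.*

The last condition includes all the parameter values for which rate functions are plotted in [7], namely $z=6$ and $0.4\le p\le0.9$.

Some restriction is necessary. Take $p=1$, $x=1/2$ and $z$ large. Two adjacent full cubes of mass $1/2$ cost $z/4+O(1)$, whereas $S(1/2)=3z/8+O(\ln z)$. In that regime Eq. (3) is needed.

## 4. Queueing approach

### 4.1 Mutual components as common busy periods

Condition on the damage and on $G^0$. Call *jobs* the components of $G^0$ on the undamaged nodes. Job $i$ has $w_i$ nodes and *mass* $w_i/N$. Each mutual component is a union of jobs, and $G^\alpha$ links jobs $i,j$ independently with probability $g(z_\alpha w_iw_j/N)$.

Now consider $M$ queues, each with one server. Job $i$ arrives in queue $\alpha$ at an independent exponential time $\xi_i^\alpha$ of rate $z_\alpha w_i$, and its service time equals its mass. Its arrival vector lies in a box $B$ with probability $P_{w_i}(B)$.

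A set of jobs is *connected in queue $\alpha$* if, served on its own, it forms a single busy period. As in a graph, every set splits into connected blocks, namely its busy periods, and every connected subset lies within one block. The cascade of Sec. 2.1 therefore defines mutual components for the queues as well.

**Lemma 1.** *The partition of the jobs into mutual components has the same law for the graphs and for the queues.*

*Proof.* Fix one layer and drop its index.

*Merging.* Conditioned on being connected, a set $A$ acts on its supersets as a single job of size $w_A=\sum_{i\in A}w_i$. This is clear for the graph. In the queue, the first arrival of $A$ is exponential with rate $zw_A$. It is independent of the offsets of all arrivals of $A$ from that time. Connectedness depends only on these offsets, and a busy period occupies the server exactly as one job would.

*One set.* In both models, given jobs all form separate blocks with probability $\exp(-z\sum_{i<j}w_iw_j/N)$. For the queue this follows by induction. If job $j$ arrives first, no other job arrives during its service with probability $\exp(-zw_j\sum_{i\ne j}w_i/N)$, and the remaining clocks then restart.

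By merging, a set splits into blocks $A_1,\dots,A_k$ with probability
$$\exp\Big(-\frac zN\sum_{i<j}w_{A_i}w_{A_j}\Big)\prod_i\mathbb P(A_i\text{ is connected}).$$
These probabilities sum to one. By induction on the number of jobs, a set is therefore connected with the same probability in both models.

*Nested sets.* Call a family of sets laminar if any two members are nested or disjoint. Merging minimal members one at a time shows that all members are connected with the same probability in both models.

For a partition $\mathcal A$ of a set, let $\chi(\mathcal A)$ indicate that all its parts are connected, and let $X(\mathcal A)$ indicate that they are exactly the blocks of that set. Then
$$X(\mathcal A)=\chi(\mathcal A)-\chi(\mathcal A)\sum_{\mathcal A'\text{ strictly coarser}}X(\mathcal A').$$
Iterating writes $X(\mathcal A)$ as a signed sum of indicators that all members of a laminar family are connected.

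The probability of a given history of the cascade factorizes over the layers. Each factor is the mean of a product of variables $X(\mathcal A)$, in which later sets lie inside parts of earlier partitions. Expanding this product produces only laminar families. Hence each history has the same probability in both models. ∎

**Lemma 2.** *Consider a set of jobs with $n$ nodes in total, and put $m=n/N$. In a queue with parameter $z$, they form one busy period starting in $[u,u+1/N]$ with probability at least*
$$n^{-1}g(zm)\,e^{-nzu}\prod_ig(w_izm).$$
*If all $w_i=1$, they are connected with probability at most $g(zm)^{n-1}$.*

*Proof.* The first arrival falls in $[u,u+1/N]$ with probability $e^{-nzu}g(zm)$. Given that job $j$ is first, the other offsets are independent exponentials. Connectedness requires all of them to be below $m$, which gives the upper bound.

Conditioned on lying below $m$, the offsets are stochastically smaller than uniform variables on $[0,m]$, and decreasing an offset preserves connectedness. For uniform offsets we use the ballot theorem of Takács [17]. It states that if masses of total $\mu\le m$ are placed independently and uniformly on $[0,m]$, then with probability $1-\mu/m$ every interval $[y,m]$ with $y<m$ holds mass less than $m-y$. This event is connectedness, and its probability is $w_j/n\ge1/n$. ∎

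Call a box *closed* if, in every queue $\alpha$, the jobs arriving in the box, served on their own, are finished by time $u_\alpha+c_\alpha$. The mass in a closed box is at most its shortest side. If all boxes of a dissection are closed, then each mutual component lies in one leaf.

Since $[0,1]$ is compact, Theorem 1 follows from matching bounds on $\mathbb P(|\mathcal R/N-x|\le\epsilon)$ as $N\to\infty$ and then $\epsilon\to0$ [16, Theorem 4.1.11]. This also shows that $I$ is lower semicontinuous.

### 4.2 Lower bound on the probability

Take $T\in\mathcal T(x,\epsilon)$ of finite cost. At each cut, order the two halves so that the lower one has at least as much mass per unit thickness. Exchanging a lower half of thickness $s$ and mass $m$ with an upper half of thickness $s'$ and mass $m'$ changes $J$ by $z_\alpha(s'm-sm')$. So this sorting does not increase $J$, and it preserves admissibility.

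Fix $\lambda>1$. Divide the nodes into groups of sizes $m_0N+O(1)$ and $m_BN+O(1)$, leaving groups of zero mass empty. Require the following.

1. Exactly the first group is damaged, and no link of $G^0$ joins two of the other groups.
2. The jobs of each unmarked leaf $B$ arrive in the translate of $B$ with corner $\lambda\mathbf u_B$.
3. The jobs of the marked leaf form one busy period in each queue $\alpha$, starting in $[\lambda u_\alpha,\lambda u_\alpha+1/N]$.

For large $N$, different choices of the groups give disjoint events. By Stirling's formula, Lemma 2 and Eq. (A.1), their union has probability at least
$$\exp\Big\{-N\Big[J(T)+(\lambda-1)\sum_Bm_B\,\mathbf z\cdot\mathbf u_B+o(1)\Big]\Big\}.\tag{5}$$

Condition on one of these events and on the job sizes. We claim that every box of the dilated dissection $\lambda T$ is closed with probability tending to one.

Consider a box of $\lambda T$ with mass $m$ and a finite side $[u,u+c)$. Let $D(y)$ be the mass of its jobs that arrive in that queue at or after time $u+y$. We first show that, in probability and uniformly in $y\in[0,c]$,
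$$D(y)\le(1-y/c)\,m+o(1).\tag{6}$$

For the marked leaf, Eq. (6) follows from condition 3. For an unmarked leaf the arrival densities are decreasing, so the mean of $D(y)$ obeys the bound. For fixed $y>0$ its variance is at most $N^{-2}\sum_iw_i^2e^{-z_\alpha w_iy}=O(1/N)$, whatever the job sizes. Monotonicity of $D$ gives uniformity in $y$.

The bound passes from two halves to their parent. For a cut in another coordinate the two bounds add. For a cut in the same coordinate it holds because the lower half is the denser one.

The jobs of the box finish at time $u+\max[y+D(y)]$, where the maximum is over arrival offsets $y$. The dilation leaves an empty margin at the upper end of every leaf, so $c-y$ is bounded away from zero. Since $m\le c/\lambda$,
$$y+D(y)\le c-(c-y)(1-1/\lambda)+o(1)<c .$$
This proves the claim.

Every mutual component then lies in one leaf, and the marked group is mutually connected. Hence $|\mathcal R/N-x|\le2\epsilon$. Letting $\lambda\downarrow1$ in Eq. (5) gives the lower bound.

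### 4.3 Upper bound on the probability

Fix $L>0$ and $0<\delta<\epsilon$, with $2\epsilon<x$ if $x>0$. The variables $z_\alpha w_i\xi_i^\alpha$ are at most $MN$ independent unit exponentials. Outside an event of probability at most $2^{MN}e^{-LN/2}$ we therefore have
$$\sum_{i,\alpha}z_\alpha w_i\xi_i^\alpha\le LN .\tag{7}$$
Assume Eq. (7) and $|\mathcal R/N-x|\le\epsilon$.

*Step 1: an exact dissection.* Start from the root, and call a box *big* if it holds mass at least $\epsilon$. If the jobs of a big box are not connected in some queue, cut the box at the end of their first busy period in that queue. Otherwise they form a mutual component. In that case cut off empty slabs until only the product of its $M$ busy periods remains, which is a full cube.

All boxes obtained in this way are closed. The dissection belongs to $\mathcal T(x,\epsilon)$, but it may have of order $N$ leaves.

*Step 2: coarse graining.* The big boxes form a subtree with at most $1/\epsilon$ ends, so it consists of at most $2/\epsilon$ unbranched chains. Along each chain $\varphi(B)=m_B+\ln P_1(B)$ decreases. It ranges over an interval independent of $N$, because a big box has sides at least $\epsilon$ and, by Eq. (7), has $\mathbf z\cdot\mathbf u\le L/\epsilon$. Divide the chains into runs on which $\lfloor\varphi/\delta\rfloor$ is constant. The number of runs is bounded independently of $N$.

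Let a run lead from $B'$ down to $B''$. Replace its cuts by at most $2M$ cuts along the faces of $B''$. To the slab beyond each face, assign the jobs that were cut off on that side during the run. Call the result $T$. It has a bounded number of leaves and the following properties.

- The mass of a slab is at most its thickness, because this held for each piece cut off. It is also less than $\delta$, and hence less than the other sides.
- Each new internal box contains $B''$ and has mass at most $m_{B''}+\delta$. This is at most $\lambda=1+\delta/\epsilon$ times its shortest side.
- The jobs assigned to a slab $B$ arrive in the box $B^+\supseteq B$ formed by all points of $B'$ beyond that face. For $c'\ge c''$ the ratio $g(kc')/g(kc'')$ is non-increasing in $k$. Therefore
$$\frac{P_k(B^+)}{P_k(B)}\le\Big(\frac{P_1(B')}{P_1(B'')}\Big)^k\le e^{k\delta}.\tag{8}$$

For leaves that are not new slabs, put $B^+=B$. The values of $\mathbf z\cdot\mathbf u$ for $B$ and $B^+$ differ by at most $\delta$, so Eq. (7) gives $\sum_Bm_B\,\mathbf z\cdot\mathbf u_B\le L+\delta$.

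Dilating $T$ by $\lambda$ and trimming the marked cube back to its original sides yields a member of $\mathcal T(x,\epsilon)$. Since $\Lambda$ is monotone in the sides,
$$J(T)\ge\inf_{\mathcal T(x,\epsilon)}J-\frac{\delta(L+\delta)}{\epsilon}.\tag{9}$$

*Step 3: a union bound.* The undamaged nodes are now divided into boundedly many groups. No link of $G^0$ joins different groups, and the jobs of each group arrive in its box $B^+$.

For each non-empty group, enlarge $B^+$ so that its coordinates are multiples of $N^{-2}$, and replace upper ends beyond $N^2$ by $\infty$. Its sides are at least $1/N$ and its corner is $O(N)$ by Eq. (7). So this multiplies $P_k(B^+)$ by at most $e^{O(k/N)}$.

There are only polynomially many lists of group sizes and enlarged boxes. Fix a list that arises from some $T$, and sum over the assignments of nodes to groups. By Stirling's formula and Eqs. (8) and (A.1), the list is realized with probability at most $e^{-N[J(T)-\delta-o(1)]}$.

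We insert Eq. (9), let $N\to\infty$, then $\delta\to0$, and then $L\to\infty$. This gives
$$\limsup_{N\to\infty}\frac1N\ln\mathbb P(|\mathcal R/N-x|\le\epsilon)\le-\inf_{\mathcal T(x,\epsilon)}J$$
and completes the proof of Theorem 1. ∎

## 5. Solution of the variational problem

We now take the symmetric case and multiply all lengths and masses by $z$. Thus $P_1(B)$ becomes $P(B)=\prod_\alpha e^{-u_\alpha}g(c_\alpha)$, the leaves have masses $\mu_B=zm_B$, and Eq. (1) reads
$$zJ=-z\ln(zp)-W-\mu_0\ln\frac{1-p}{p\mu_0},\qquad W=\sum_B\mu_B\ln\frac{P(B)}{\mu_B}.\tag{10}$$
The form of the solution is suggested by the fibre bundle model of Daniels [18]. Optimizing by a concave majorant is a standard device of isotonic regression [19].

### 5.1 Strings

A *path* is a piecewise smooth non-decreasing curve $\gamma$ in the plane, with vertical segments allowed. Its *weight* is $\int\ln\gamma'(y)\,dy$. Fix $\tau\ge a_c$. For $v\ge F(a)$ define two quantities.

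- $V(a,v)$ is the largest weight of a path from $(0,0)$ to $(a,v)$ that satisfies $\gamma(y)\ge F(y)$ for $y>\tau$.
- $V_t(a,v)$, for $0<t\le a$, is $t\ln[F(t)/t]$ plus the largest weight of a path from $(t,F(t))$ to $(a,v)$ that satisfies $\gamma\ge F$.

Each maximum is attained by the least concave allowed path $\gamma$, which we call the *string*. To see this, let $\sigma$ be its final slope and let $\tilde\gamma$ be any allowed path to $(a,\tilde v)$. The function $1/\gamma'$ increases only where the constraint is active, and there $\tilde\gamma\ge\gamma$. Hence
$$\int\ln\frac{\tilde\gamma'}{\gamma'}\,dy\le\int\frac{d\tilde\gamma-d\gamma}{\gamma'}=\frac{\tilde v-v}\sigma-\int(\tilde\gamma-\gamma)\,d\Big(\frac1{\gamma'}\Big)\le\frac{\tilde v-v}\sigma .\tag{11}$$
This also shows that $V$ and $V_t$ are concave and non-decreasing in $v$, with derivative $1/\sigma$. Rescaling Eq. (4) gives
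$$zS(x)=-z\ln(zp)-V_{zx}(z,1/p).\tag{12}$$

### 5.2 Nested cubes give $I\le S$

Let $t=zx>0$ and let $\gamma$ be the string for $V_t(z,1/p)$. For $y\ge t$ put $\mu(y)=\gamma^{-1}(F(y))$, so that $\mu(y)\le\min(y,z)$.

We first check that $\mu'=F'(y)/\gamma'(\mu(y))\le M$. If $\gamma'(\mu(y))\ge\kappa$, this follows from
$$F'\le(1-1/M)^{M-1}\le\tfrac12<F(M)\le M\kappa .$$
Otherwise let $q\le\mu(y)$ be the last point up to $\mu(y)$ at which $\gamma$ touches $F$. By concavity $\gamma$ lies strictly below the line through the origin of slope $\kappa$ after $q$. If $q<a_c$, this is impossible at the point $\min(a_c,z)$. So $q\ge a_c$, and $F'(y)\le F'(q)\le\gamma'(\mu(y))$.

Now take the cubes $[0,y)^M$ with $y=t,t+\delta,\dots,Y,\infty$, where $z\le Y<z+\delta$, and give each the mass $\mu(y)$. Cut each shell between consecutive cubes into $M$ slabs, and share its mass among them in proportion to $P$. The damaged mass is $z-\mu(\infty)$. By Jensen's inequality and Eqs. (10) and (12), the cost is at most $S(x)$.

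Since $\mu'\le M$, a slab of thickness $\delta$ has mass at most $\delta+O(\delta^2)$. Each internal box has mass at most its shortest side plus $\delta$. Dilating by $1+O(\delta)$ and trimming the innermost cube therefore gives an admissible dissection, at extra cost $O(\delta)$. Hence $I(x)\le S(x)$ for $x>0$, and lower semicontinuity extends this to $x=0$.

### 5.3 No other dissection is cheaper

The converse rests on the following inequality, proved in Appendix B.

**Lemma 3.** *Suppose that $C(\tau)\le0$. Let $\ell,r\ge0$, $a=\ell+r$ and $g(a)^{M-1}\le h\le1$. Then*
$$V(\ell,hg(\ell))+V(r,hg(r))-\ell r\le V(a,hg(a)).\tag{13}$$
*If $\tau=a_c$ and $t\le\ell$, the same holds with $V_t$ in the first and last terms.*

For a box $B$ of a dissection, let $W(B)$ be the sum in Eq. (10) over its leaves, after translating $B$ to the origin.

**Lemma 4.** *Suppose that $C(\tau)\le0$. In an admissible dissection whose leaves have mass at most $\tau$, every box of mass $a$ satisfies*
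$$W(B)\le V\Big(a,\prod_\alpha g(c_\alpha)\Big).$$
*If $\tau=a_c$ and $B$ contains a full cube of mass $t$ as a leaf, then $V$ can be replaced by $V_t$.*

*Proof.* Leaves satisfy the bound with equality. Let $B$ be cut in coordinate $\alpha$ into a lower half of mass $a_1$ and thickness $s_1$ and an upper half of mass $a_2$ and thickness $s_2$. Then
$$W(B)=W_1+W_2-s_1a_2 .$$
Put $h=\prod_{\beta\ne\alpha}g(c_\beta)$. Admissibility gives $s_j\ge a_j$ and $h\ge g(a)^{M-1}$, so $hg\ge F$ on $[0,a]$.

By induction $W_j$ is bounded by the value of a string $\gamma_j$ ending at $(a_j,hg(s_j))$. This string starts on or below the curve $hg$ and ends on or above it. Let $(y_j,hg(y_j))$ be its last point on that curve, and call the rest of the string its tail.

By Lemma 3, the two initial parts can be replaced by one allowed path to $(y_1+y_2,\,hg(y_1+y_2))$, with a loss of at most $y_1y_2$. To attach the tails we use the map
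$$(y,v)\mapsto\big(y+m,\ hg(w)+e^{-w}v\big),\qquad m\le w .$$
It multiplies slopes by $e^{-w}$. It preserves the region on or above $hg$, because $g(w)+e^{-w}g(y)=g(w+y)$.

Apply the map to the first tail with $m=w=y_2$, and to the second with $m=a_1$ and $w=s_1$. The three pieces join into an allowed path to $(a,hg(s_1+s_2))$. Its value is at least
$$W_1+W_2-y_1y_2-y_2(a_1-y_1)-s_1(a_2-y_2)=W(B)+(s_1-a_1)y_2\ge W(B).\qquad∎$$

*Proof of Theorem 2.* Apply Lemma 4 to the root, and append the segment from $(z-\mu_0,1)$ to $(z,1/p)$. By Eq. (10),
$$zJ\ge-z\ln(zp)-V(z,1/p),\tag{14}$$
and the same holds with $V_t$ in the marked case. Appendix C shows that $C(a_c)<0$ for every $M$.

(a) For $x=0$, use Eq. (14) with $\tau=a_c$. The string then lies above $F$ everywhere, so the right side is $zS(0)$. For $0<x<x_c$ and small $\epsilon$, use the marked version with $\tau=a_c$, together with Eq. (12) and the continuity of $S$. The point $x=x_c$ is covered by (c).

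(b) No undamaged node outside a mutual component has a link to it in every layer. With Lemma 2 this gives
$$\mathbb P(\mathcal R=n)\le\binom Nn p^n\,g(zn/N)^{M(n-1)}\,[1-\Phi(n/N)]^{N-n}.$$
Hence for every $x>0$
$$I(x)\ge x\ln\frac x{\Phi(x)}+(1-x)\ln\frac{1-x}{1-\Phi(x)} .\tag{15}$$
In case (b) the function $\Gamma_x$ is a straight line, so the right side equals $S(x)$.

(c) By (b) we may assume $H(x)>1$. Take $\tau=z(x+\epsilon)$ with $\epsilon$ so small that $C(\tau)<0$ and $H(x+\epsilon)>1$. The string for $V(z,1/p)$ then passes through $(\tau,F(\tau))$. So Eq. (14) gives $J\ge S(x+\epsilon)$, and we let $\epsilon\to0$.

Finally, $H$ decreases on $[x_c,1]$ and $H(x_c)=p/p_c$. So (a) and (b) cover $[0,1]$ when $p\le p_c$. The statement for $M=2$ is checked in Appendix C. ∎

## 6. Collapse and single networks

### 6.1 The probability of collapse

Consider the symmetric case with $p>p_c$, and let $b\in(x_c,1)$ solve $H(b)=1$. For $x\ge b$, Eq. (15) is an equality. For $x_c\le x\le b$,
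$$S(x)=x\ln\frac x{\Phi(x)}-\int_x^b\ln\Phi'(y)\,dy-(1-b)\ln\Phi'(b).$$
On this interval $S'(x)=1-\theta+\ln\theta$ with $\theta=Mzx/(e^{zx}-1)$. So $S$ is strictly concave there, and a Legendre–Fenchel transform cannot recover it.

The function $\Gamma_0$ runs straight from the origin to $(x_c,\Phi(x_c))$. Theorem 2(a) therefore gives, for all $M\ge2$ and all $p>p_c$,
$$I(0)=I(x_c)=-x_c\ln\frac p{p_c}-\int_{x_c}^b\ln\Phi'(y)\,dy-(1-b)\ln\Phi'(b).\tag{16}$$
On the exponential scale, total collapse is thus exactly as likely as a reduction of the MCGC to its size at the threshold. Moreover $V_t\le V$ when $t\le\tau=a_c$, so $I(x)\ge I(0)$ on $[0,x_c]$.

### 6.2 A single network with random damage

Let $\pi_G$ denote probability over the damage alone, for a fixed multiplex network $G$.

**Theorem 3.** *Let $G$ be drawn from any ensemble of Sec. 2.1, and let $p<1$, $x>0$ and $\epsilon>0$. With probability tending to one,*
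$$\min_{y\le x}I(y)-\epsilon\ \le\ -\frac1N\ln\pi_G(\mathcal R\le xN)\ \le\ \inf_{y<x}I(y)+\frac{\ln^2(1-p)}8+\epsilon .$$

*Proof.* Put $Y(G)=\pi_G(\mathcal R\le xN)$. By Theorem 1, the exponential decay rate of the ensemble average $\langle Y\rangle$ lies between $\min_{y\le x}I$ and $\inf_{y<x}I$. Markov's inequality gives the left bound.

Deleting a node $i$ cannot increase $\mathcal R$, and $i$ is damaged with probability $1-p$. Hence
$$(1-p)\,Y(G-i)\le Y(G)\le Y(G-i).$$
Changing the links of $i$ therefore changes $\ln Y$ by at most $|\ln(1-p)|$. The links from each node to the nodes of smaller index form $N$ independent variables. The bounded differences inequality [20] gives
$$\ln\langle Y\rangle\le\langle\ln Y\rangle+\frac N8\ln^2(1-p),$$
and it shows that $\ln Y-\langle\ln Y\rangle=o(N)$ in probability. This proves the right bound. ∎

In the symmetric case, fix $\rho=p/p_c>1$ and let $z$ be large. Eqs. (15) and (16) give $I(0)\ge x_c(\rho-1-\ln\rho)$, which is of order $1/z$, whereas $\ln^2(1-p)=O(z^{-2})$. So Eq. (16) is the collapse exponent of a single typical network up to a relative error $O(1/z)$.

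This also measures what the convex envelope misses. A convex function that vanishes at $\hat x$ and is at most $I(0)[1+O(1/z)]$ at the origin is at most $(1-x_c/\hat x)\,I(0)[1+O(1/z)]$ at $x_c$. The true exponent there is at least $I(0)$. At large degree the envelope therefore overestimates the probability of $\mathcal R\le x_cN$ by a factor exponential in $N$.

## 7. Conclusions

We have determined the full rate function of the largest mutual component in Poisson multiplex networks, for any number of layers and with links shared by all layers. For these ensembles this supplies both extensions proposed in [7], the microcanonical theory and link overlap, and it does so without the Bethe approximation. In the symmetric case the collapse exponent is explicit for all parameters, and the whole rate function is explicit in the range given in Theorem 2.

Several questions remain open. On a single network of fixed average degree we have obtained bounds on the lower tail and not the exact rate function. The queueing representation relies on independent links, so other degree distributions need a different argument. It would also be interesting to solve Eq. (3) explicitly where several giant mutual components coexist.

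## Appendix A. Explicit expression of $\Lambda$

Let $w_i$ be the component sizes of $G^0$ restricted to $n$ given nodes. We claim that, uniformly in $n\le N$ and $c_\alpha\ge n/N$,
$$\frac1N\ln\Big\langle\prod_i\prod_\alpha g(w_iz_\alpha c_\alpha)\Big\rangle=\Lambda(n/N,\mathbf c)+o(1).\tag{A.1}$$
For $z_0=0$ this is an identity. For $z_0>0$ it holds with
$$\Lambda(m,\mathbf c)=m\ln\frac me+\sup\Big\{\sum_{k\ge1}\ell_k\ln\frac{e\,k^{k-2}z_0^{k-1}\prod_\alpha g(kz_\alpha c_\alpha)}{k!\,\ell_k}+y\ln\frac{e\,g(z_0y)}y-\frac{z_0}2(m^2-y^2)\Big\},$$
where the supremum is over $\ell_k\ge0$ with $y=m-\sum_kk\ell_k\ge0$.

We use Corollary 1.2 of Andreis, König and Patterson [12]. Consider a graph with $n$ nodes and link probability $(t+o(1))/n$, and let $n\lambda_k$ be the number of its components of size $k$. Then $(\lambda_k)$ satisfies a large deviation principle with speed $n$, in the topology of coordinatewise convergence. With $s=\sum_kk\lambda_k\le1$, its rate function is
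$$\sum_k\lambda_k\ln\frac{k!\,t\lambda_k}{e\,k^{k-2}}+s\Big(1+\frac t2-\ln t\Big)-(1-s)\Big[\ln\frac{g(t(1-s))}{1-s}-\frac{st}2\Big].$$

Suppose that $n/N\to m>0$ and that the sides converge. The functional $\sum_k\lambda_k\sum_\alpha\ln g(kz_\alpha c_\alpha)$ is bounded and jointly continuous in $(\lambda_k)$ and $\mathbf c$. Varadhan's lemma [16], with $t=z_0m$ and $\ell_k=m\lambda_k$, gives the limit $\Lambda(m,\mathbf c)$.

If $n/N\to0$, the left side of Eq. (A.1) lies between $(n/N)\sum_\alpha\ln g(z_\alpha n/N)$ and $0$, so it tends to zero. The limit thus holds along every convergent sequence in the compact set $0\le m\le1$, $m\le c_\alpha\le\infty$, and hence uniformly.

## Appendix B. Proof of Lemma 3

We first prove Eq. (13) for $V$. By symmetry we may assume $0<r\le\ell$.

**Case 1: $r\le a_c$ or $a\le\tau$.** Extend the string to $(\ell,hg(\ell))$ by the chord to $(a,hg(a))$. The chord has weight $r\ln[hg(r)/r]-\ell r$, which is at least $V(r,hg(r))-\ell r$ by Jensen's inequality. If $a\le\tau$ there is no constraint to check.

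If $r\le a_c$, we show that the chord lies above $F$. It is enough to take $h=g(a)^{M-1}$. The chord then ends at $(a,F(a))$ and has slope
$$he^{-a}\,\frac{e^r-1}r\le Mhe^{-a}=F'(a).$$
So it lies above $F$ on the part of $[\ell,a]$ where $F$ is concave. On the part where $F$ is convex it lies above $F$ at both ends, and hence throughout.

**Case 2: $r>a_c$ and $a>\tau$.** Define
$$E(y)=V(y,g(y))+\frac{y^2}2-y\ln M,\qquad K(q)=V(q,F(q))+\frac{q^2}2-q\ln M\quad(q\ge\tau).$$
The string to $(q,F(q))$ runs straight to $(\tau,F(\tau))$ and then follows $F$. Therefore $K'=-\eta$ and $C(\tau)=K(\tau)+\eta(\tau)+d_M^2$. Expanding $\eta$ in powers of $e^{-y}$ gives $\int_\tau^\infty\eta\le\eta(\tau)$, so
$$K(a)\ge K(\infty)\ge K(\tau)-\eta(\tau).\tag{B.1}$$
Since $V$ is monotone in $v$, it suffices to prove that $2E(y)\le K(\infty)$ for all $y\ge a_c$. Let $y_\tau>\tau$ solve $g(y)/y=F(\tau)/\tau$.

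*Suppose $y\ge y_\tau$.* The string to $(y,g(y))$ leaves $F$ at some point $q\ge\tau$ and then runs straight, with slope at least $F'(q)$. Put
$$d=y-q,\qquad s=d-d_M,\qquad \eta=\eta(q),\qquad A=\sum_{j=0}^{M-1}g(q)^j .$$
Then $g(y)-F(q)=e^{-q}(A-e^{-d})$, so
$$E(y)=K(q)+d\ln\frac{A-e^{-d}}{Md}+\frac{d^2}2 .$$

We have $\eta\le\eta(a_c)<1/a_c<1$, so $e^\eta\le1+2\eta$. By convexity of $j\mapsto g(q)^j$,
$$\frac AM\le\frac{1+e^{-\eta}}2\le e^{-\eta}(1+\eta).\tag{B.2}$$
The condition on the slope reads $A\ge e^{-d}+Mde^{-\eta}$. With Eq. (B.2) it gives $M[1-(d-\eta)]\ge e^{-(d-\eta)}$. Hence $d-\eta\le d_M$, that is, $s\le\eta$.

Now apply $\ln X\le e^sX-1-s$ and use $e^{-d_M}=M(1-d_M)$. This gives
$$E(y)-K(q)\le\frac{d_M^2}2+\frac{e^sA}M-\Big(1+s+\frac{s^2}2\Big).$$
The function $e^{-s}(1+s+s^2/2)$ is decreasing on the whole real line. Since $s\le\eta$, Eq. (B.2) shows that it is at least $A/M$. So $E(y)\le K(\tau)+d_M^2/2$. Using $C(\tau)\le0$ and Eq. (B.1),
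$$2E(y)\le2K(\tau)+d_M^2\le K(\tau)-\eta(\tau)\le K(\infty).$$

*Suppose $a_c\le y\le y_\tau$.* The string is straight, and
$$E(y)=y\ln\frac{\sinh(y/2)}{y/2}-y\ln M .$$
This function is convex, because the logarithm in it is increasing and convex. The endpoint $y_\tau$ has been treated, so only $E(a_c)=-a_c^2/2$ remains.

Since $V$ increases with $\tau$, we may bound $K(\infty)$ from below by using Eq. (B.1) with $\tau=a_c$. With Eq. (C.1) below this gives
$$K(\infty)\ge-\frac{a_c^2}2-(a_c+1)\,\eta(a_c)\ge-a_c^2=2E(a_c).$$

**The marked inequality.** Let $\tau=a_c$, and drop the assumption $r\le\ell$. The string for $V(\ell,v)$ lies above $F$ on all of $[0,\ell]$. Its final slope is the infimum of $[v-F(y)]/(\ell-y)$ over $0\le y<\ell$. For $V_t$ the infimum is over $t\le y<\ell$ only, so the final slope is at least as large. By Eq. (11), $V(\ell,v)-V_t(\ell,v)$ is non-decreasing in $v$. This also holds for $\ell=t$, where $V_t$ is constant.

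Let $\gamma$ be the string for $V(a,hg(a))$. The curve $hg$ is a concave majorant of $F$ with the same endpoints, so $\gamma(\ell)\le hg(\ell)$. Follow the marked string to $(\ell,\gamma(\ell))$ and then follow $\gamma$. This gives
$$V(a,hg(a))-V_t(a,hg(a))\le V(\ell,\gamma(\ell))-V_t(\ell,\gamma(\ell))\le V(\ell,hg(\ell))-V_t(\ell,hg(\ell)).$$
Combining this with Eq. (13) proves the marked inequality. ∎

## Appendix C. Explicit constants

For $M=2$ we have $1.256<a_c<1.257$, $\eta(a_c)<0.336$ and $d_2<0.77$. For $M\ge3$ we have $a_c>1.9$, $d_M<1$ and
$$\eta(a_c)=(M-1)\ln\Big(1+\frac1{Ma_c}\Big)<\frac1{a_c}.$$
In both cases
$$(a_c+1)\,\eta(a_c)\le\frac{a_c^2}2,\qquad C(a_c)=d_M^2-\frac{a_c^2}2-(a_c-1)\,\eta(a_c)<0 .\tag{C.1}$$

For $M=2$,
$$C(\tau)<\psi(\tau)-(2\tau-1)e^{-\tau}+0.6,\qquad\psi(\tau)=\frac{\tau^2}2-\tau\ln(2\tau).$$
The function $\psi$ is convex for $\tau\ge1$, and $(2\tau-1)e^{-\tau}$ is unimodal. So both terms can be bounded by their values at the ends of an interval:

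- on $[1.25,1.7]$, $C<-0.36-0.42+0.6<0$;
- on $[1.7,3.8]$, $C<-0.48-0.14+0.6<0$.

Case (c) of Theorem 2 thus covers $a_c\le zx\le3.8$. Case (b) covers all larger $x$ when $p[F(3.8)+(z-3.8)F'(3.8)]\le1$. This follows from $p(z+18.1)\le22.8$, because $F(3.8)/F'(3.8)<21.9$ and $1/F'(3.8)>22.8$.
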